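\documentclass[reqno]{amsart}
\usepackage{enumerate,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{step}{Step}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\lamin}{\lambda_{\rm min}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\mC}{\mathbb C}
\newcommand{\mR}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\db}{\bar\partial}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[The first conformal Dirac eigenvalue in higher genus]
{The first conformal Dirac eigenvalue on surfaces of higher genus}
\author{Claude}
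\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ar's inequality $\lambda^2\,{\rm Vol}\geq 4\pi$ holds for all Dirac
eigenvalues of all metrics on the $2$-sphere. We prove a sharp analogue in
every genus $\gamma\geq2$. Fix a conformal class and a spin structure, and
twist the Dirac operator by a flat ${\rm SU}(2)$-bundle, chosen at random with
respect to the symplectic volume. Then, with probability at least
$$(1-t)^{3\gamma-3},$$
the inequality $\lambda^2\,{\rm Vol}\geq4\pi t$ holds for all metrics in the
class. This bound is optimal for every $\gamma$ and every $t\in[0,1]$.

We obtain it from a lower bound for the first conformal eigenvalue of each
single flat bundle, the trivial one included, in terms of the pluripotential
theory of the non-abelian theta divisor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed connected oriented surface of genus $\gamma$ with a metric
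$g$ and a spin structure $\chi$, and let $V$ be a flat $\SU(2)$-bundle over
$M$. We write $D_{g,V}$ for the Dirac operator twisted by $V$ and
$\lambda_1(D^2_{g,V})\geq0$ for the bottom of the spectrum of its square. We set
$$\lamin(M,g,\chi,V)=\inf_{\tilde g\in[g]}
\sqrt{\lambda_1(D^2_{\tilde g,V})}\;\Vol(M,\tilde g)^{1/2}.$$
For trivial $V$ this is the invariant of Lott, Hijazi and B\"ar
\cite{lott,hijazi,baer}. B\"ar \cite{baer} proved that it equals $2\sqrt\pi$ on
the sphere. Martynyuk \cite{martynyuk} recently extended this theorem to the
higher eigenvalues of the sphere.

In positive genus the invariant depends on the conformal class. Ammann and
Humbert \cite{ah06} studied it on the moduli space of tori with non-trivial
spin structure. They showed that it tends to $2\sqrt\pi$ at one end and to $0$
at the other. They later found its supremum over all conformal classes in every
genus \cite{ah08}. Karpukhin, M\'etras and Polterovich \cite{kmp} determined it
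on long tori, and Ammann and B\"ar \cite{ab02} gave eigenvalue bounds that
involve further geometric data. Our aim is a sharp lower bound which, like
B\"ar's, involves only the topology. There are three reasons for bringing flat
bundles into this problem.

The first reason is that no such bound exists without them. Every spin surface
of positive genus contains a simple closed curve along which the spin structure
is non-bounding, and the untwisted invariant tends to $0$ when this curve is
pinched. It is therefore natural to look at the whole family of twisted
operators and to ask how many of them have a spectral gap.

A second reason comes from surface theory. Take a conformal immersion of the
universal covering of $M$ into $\mR^3$ which is equivariant under Euclidean
motions. It is described by a solution of $D_{g,V}\psi=H\psi$, where $V$ lifts
the rotational part of the monodromy, see \cite{friedrich}. Thus the link
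between $\lamin$ and constant mean curvature surfaces \cite{ammann} leads to
flat $\SU(2)$-bundles as soon as one allows periods that are not translations.

The third reason is that these bundles form a compact space $\cM$, which for
$\gamma\geq2$ carries a canonical probability measure $\mu$, the normalized
symplectic volume. Neither $\cM$ nor $\mu$ depends on $g$. Hence the
distributions of $\lamin$ for different conformal classes can be compared. Our
main result is as follows.

\begin{theorem}\label{thm.law}
Let $\gamma\geq2$ and let $\chi$ be any spin structure on $M$. For every metric
$g$ and every $t\in[0,1]$,
\begin{equation}\label{law}
\mu\big\{V\in\cM\;\big|\;\lamin(M,g,\chi,V)^2\geq4\pi t\big\}
\;\geq\;(1-t)^{3\gamma-3}.
\end{equation}
For every $t$, the infimum of the left hand side over all conformal classes is
equal to the right hand side.
\end{theorem}

Behind \eqref{law} there is a pointwise estimate. The determinant of the Dirac
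operator is a function on $\cM$ that vanishes on the non-abelian theta divisor.
Theorem~\ref{thm.point} bounds $\lamin(M,g,\chi,V)$ from below in terms of this
single function on a finite-dimensional space. It also applies to the trivial
bundle, that is, to the classical invariant. For its proof we identify
$\lamin/(2\sqrt\pi)$ with the distance from $V$ to the non-invertible
Cauchy--Riemann operators, and we apply the maximum principle to Quillen's
determinant on a complex line of such operators. A computation of
Monge--Amp\`ere masses then gives \eqref{law}. To see that \eqref{law} is
optimal, we pinch the curves of a pants decomposition and determine the limit
of $\lamin$ (Theorem~\ref{thm.end}). We do not obtain the exact value of
$\lamin$ in a fixed conformal class.

Several of the tools are borrowed. The complex line of operators is modelled on
the associated family of a harmonic map \cite{hitchin}. The envelopes in
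Proposition~\ref{prop.contact} are of the kind studied by Berman \cite{berman}
and by Ross and Witt Nystr\"om \cite{rwn}. The test spinors come from spherical
metrics with three conical points \cite{uy}, and the idea of finding a sharp
constant at an end of the space of conformal classes is taken from \cite{ah06}.

Theorem~\ref{thm.law} may be compared with a formula of Edelman \cite{edelman}.
The least singular value $s$ of a complex Gaussian $n\times n$ matrix $A$
satisfies $ns^2\geq t\tr(A^*A)$ with probability $(1-t)^{n^2-1}$. There the
exponent is the complex dimension of the projective space of matrices, and in
\eqref{law} it is the complex dimension of $\cM$. We also obtain

\begin{corollary}\label{cor.mean}
Let $\gamma\geq2$. Then
$$\inf_{[g]}\int_\cM\lamin(M,g,\chi,V)^2\,d\mu(V)=\frac{4\pi}{3\gamma-2}.$$
If $\Vol(M,g)=4\pi(\gamma-1)$, for instance if $g$ is hyperbolic, then for all
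$s>0$ the probability that $D_{g,V}$ has an eigenvalue of modulus less than
$s/(\gamma-1)$ is at most $3s^2$.
\end{corollary}

Section~\ref{sec.moduli} collects what we need about $\cM$. The results that
imply Theorem~\ref{thm.law} are stated in Section~\ref{sec.results}.
Section~\ref{sec.prelim} contains the distance formula and the test spinors,
and Section~\ref{sec.proof} contains the proofs.

\section{The moduli space of flat $\SU(2)$-bundles}\label{sec.moduli}

{}From now on $\gamma\geq2$ and $N:=3\gamma-3$. Let
$\cM={\rm Hom}(\pi_1(M),\SU(2))/\SU(2)$. The irreducible representations form a
manifold $\cM^*$ of real dimension $2N$. It carries the Atiyah--Bott--Goldman
symplectic form, whose volume is finite. The measure $\mu$ is this volume,
normalized to total mass $1$ and extended by zero to $\cM$.

Two spin structures differ by a homomorphism $\beta:\pi_1(M)\to\{\pm1\}$.
Changing $\chi$ by $\beta$ has the same effect on $D_{g,V}$ as replacing $V$ by
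$V\otimes\beta$, and this map preserves $\mu$. So the distribution of $\lamin$
does not depend on $\chi$.

Choose disjoint simple closed curves $c_1,\dots,c_N$ which cut $M$ into pairs
of pants. Define $\alpha_i(V)\in[0,1]$ by requiring that the holonomy of $V$
along $c_i$ have trace $2\cos(\pi\alpha_i)$. Let $\Pi\subset\mR^N$ be the
polytope given by
\begin{equation}\label{polytope}
|\alpha_i-\alpha_j|\leq\alpha_k\leq\alpha_i+\alpha_j,\qquad
\alpha_i+\alpha_j+\alpha_k\leq2,
\end{equation}
where $(c_i,c_j,c_k)$ runs over the boundaries of the pants. Building on
Goldman's work, Jeffrey and Weitsman \cite{jw92,jw94} proved that
$\alpha=(\alpha_1,\dots,\alpha_N)$ maps $\cM$ onto $\Pi$ and sends $\mu$ to the
normalized Lebesgue measure of $\Pi$.

\begin{lemma}\label{lem.ell}
Let $\ell:=1-\frac12\max(\alpha_i+\alpha_j+\alpha_k)$, the maximum being taken
over the pants. Then $\mu\{\ell\geq t\}=(1-t)^N$ for $t\in[0,1]$.
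\end{lemma}

\begin{proof}
The triangle inequalities in \eqref{polytope} are homogeneous. Hence
$\ell(V)\geq t$ if and only if $\alpha(V)\in(1-t)\Pi$.
\end{proof}

We now fix $g$. Then $M$ is a Riemann surface, and $\chi$ is given by a
holomorphic square root $S$ of the canonical bundle. Let
$\cA=\Omega^{0,1}(M,\mathfrak{sl}_2(\mC))$. An element $a\in\cA$ defines a
holomorphic structure $\db_a=\db+a$ on $M\times\mC^2$, or equivalently an
$\SU(2)$-connection. In a local coordinate $z=x+iy$ we identify $a$ with its
coefficient of $d\bar z$, and we put
$$|a|^2=\tr(a^*a),\qquad\|a\|^2=\frac1\pi\int_M|a|^2\,dx\,dy.$$
On $S\otimes\mC^2$ the operator $\db_a$ has index $0$. Using zeta-regularized
determinants on this bundle, we define
$$\hat\rho(a):=-\log\det(\db_a^*\db_a)\in\;]-\infty,+\infty],\qquad
\hat\Theta:=\{a\in\cA\mid\ker\db_a\neq\{0\}\}.$$
Both are invariant under $\SU(2)$-valued gauge transformations. By restriction
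to flat connections they define a function $\rho$ on $\cM$ and a subset
$\Theta=\{\rho=+\infty\}$. We will use three classical results.

\begin{enumerate}[(M1)]
\item (\cite{ns,seshadri}) $\cM$ is an irreducible normal projective variety of
dimension $N$, and $\cM^*$ is a smooth Zariski open subset. A semistable
$a\in\cA$ determines a point $[a]\in\cM$. This point varies holomorphically in
holomorphic families and depends only on the associated graded bundle. A
polystable $a$ is equivalent, under an ${\rm SL}_2(\mC)$-valued gauge
transformation, to a flat connection with holonomy $[a]$.

\item (\cite{quillen,donaldson}) There is a holomorphic function $\vartheta$ on
$\cA$ with zero set $\hat\Theta$ such that
$$\hat\rho(a)=\|a\|^2-\log|\vartheta(a)|^2.$$
Let $a\notin\hat\Theta$ have curvature $F_a$, and let $\xi$ be a field of
trace-free Hermitian matrices. Then
$\frac d{ds}\big|_{s=0}\hat\rho(e^{s\xi}\cdot a)$ is a constant multiple of
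$\int_M\tr(\xi F_a)$.

\item (\cite{dn,quillen,zt}) The determinant line bundle descends to an ample
line bundle $\cO(\Theta)$ on $\cM$, with a canonical section $\theta$ whose
zero set is the divisor $\Theta$. The Quillen metric, restricted to flat
connections, gives a continuous metric on $\cO(\Theta)$ with
$|\theta|^2=e^{-\rho}$. On $\cM^*\setminus\Theta$ the function $\rho$ is
smooth, and $\omega:=dd^c\rho$ is a K\"ahler form which is a constant multiple
of the symplectic form.
\end{enumerate}

The next lemma is also known, see \cite{donaldson}. We include a proof because
we need it for all semistable bundles.

\begin{lemma}\label{lem.flat}
If $a\in\cA\setminus\hat\Theta$, then $a$ is semistable and
$\rho([a])\leq\hat\rho(a)$. In particular $[a]\notin\Theta$.
\end{lemma}

\begin{proof}
Let $L$ be a holomorphic line subbundle of $(M\times\mC^2,\db_a)$. Then
$H^0(S\otimes L)=0$, so $\deg L\leq0$ by Riemann--Roch. This proves
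semistability.

Suppose that $\deg L=0$ for some $L$. Then $H^1(S\otimes L)=0$ as well, and
Serre duality gives $H^0(S\otimes L^{-1})=0$. In the splitting
$L\oplus L^\perp$ the operator $\db_a$ is triangular. Multiplying its
off-diagonal entry by $\zeta\in\mC$, we get a holomorphic family
$a_\zeta\notin\hat\Theta$ with $a_1=a$. By (M2), $\hat\rho(a_\zeta)$ is
subharmonic in $\zeta$. By unitary gauge invariance it depends only on
$|\zeta|$. Hence $\hat\rho(a_0)\leq\hat\rho(a)$. Moreover $a_0$ is polystable
and $[a_0]=[a]$.

We may therefore assume that $a$ is polystable. By (M1) and the polar
decomposition, $a$ is unitarily equivalent to $e^\xi\cdot a'$, where $a'$ is
flat and $\xi$ is Hermitian and trace-free. The function
$\hat\rho(e^{\zeta\xi}\cdot a')$ is subharmonic in $\zeta$ and depends only on
${\rm Re}\,\zeta$. So it is convex on $\mR$. By (M2) its derivative at $0$
vanishes, and thus $\rho([a])=\hat\rho(a')\leq\hat\rho(a)$.
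\end{proof}

\section{Main results}\label{sec.results}

We regard
$$\Lambda(V):=\frac1{4\pi}\,\lamin(M,g,\chi,V)^2$$
as a function on $\cM$. It is an infimum of continuous functions, hence upper
semicontinuous and measurable.

\begin{definition}
Let $t\in\;]0,1]$. A plurisubharmonic function $u$ on $\cM\setminus\Theta$ is
called \emph{$t$-admissible} if there is a constant $C$ such that
$$u\leq\rho\qquad\mbox{and}\qquad u\leq(1-t)\rho+C.$$
\end{definition}

For example, let $s$ be a holomorphic section of $\cO(k\Theta)$, that is, a
non-abelian theta function of level $k$. Suppose that $\max|s|=1$ and that $s$
vanishes to order $m\geq1$ along $\Theta$. Then $\frac1k\log|s/\theta^k|^2$ is
$(m/k)$-admissible.

\begin{theorem}\label{thm.point}
Let $u$ be $t$-admissible and let $V\in\cM\setminus\Theta$, reducible or not.
If $u(V)=\rho(V)$, then
$$\lambda_1(D^2_{\tilde g,V})\,\Vol(M,\tilde g)\geq4\pi t
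\qquad\mbox{for all }\tilde g\in[g].$$
More precisely, if $\Lambda(V)<t$, then
\begin{equation}\label{quant}
\rho(V)-u(V)\;\geq\;t\log\frac t{\Lambda(V)}-t+\Lambda(V)\;>\;0.
\end{equation}
\end{theorem}

This criterion applies to many bundles.

\begin{proposition}\label{prop.contact}
For every $t\in\;]0,1[$ there is a $t$-admissible function $u$ such that
$\mu\{u=\rho\}\geq(1-t)^N$.
\end{proposition}

Together, these two results give \eqref{law}, the cases $t=0$ and $t=1$ being
trivial. Integration over $t$ yields
\begin{equation}\label{mean}
\int_\cM\Lambda\,d\mu\geq\frac1{N+1}=\int_\cM\ell\,d\mu.
\end{equation}

We now describe conformal classes that are extremal in the limit. Let
$P=\mC{\rm P}^1\setminus\{p_1,p_2,p_3\}$ with distinct $p_i\in\mC$, and let
$\ep>0$ be small. Take one copy of $P$ for each pair of pants of
Section~\ref{sec.moduli}, and remove the discs $|z-p_i|<\ep$. Glue the boundary
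circles in pairs by $(z-p_i)(z'-p_j)=\ep^2$, following the pattern of the pants
decomposition. We identify the resulting Riemann surface with $M$ so that the
circles become the curves $c_i$. This gives a conformal class $[g_\ep]$.

Let $\chi_0$ be a spin structure which is bounding along every $c_i$. To obtain
one, view $M$ as the boundary of a thickened graph in $\mR^3$ with meridians
$c_i$. On each pair of pants, $\chi_0$ is the restriction of the spin structure
of $\mC{\rm P}^1$. Let $\Lambda_\ep$ be the function $\Lambda$ for
$(g_\ep,\chi_0)$.

\begin{theorem}\label{thm.end}
As $\ep\to0$, we have $\Lambda_\ep\to\ell$ in $L^1(\cM,\mu)$.
\end{theorem}

By Lemma~\ref{lem.ell} the distribution function of $\ell$ is continuous, so
$\mu\{\Lambda_\ep\geq t\}\to(1-t)^N$ for all $t$. Since the choice of spin
structure is irrelevant, this completes the proof of Theorem~\ref{thm.law}. It
also shows that Theorem~\ref{thm.point} loses nothing in the limit: it detects
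all of $\{\Lambda_\ep\geq t\}$ up to a set whose measure tends to $0$.

The first part of Corollary~\ref{cor.mean} follows from \eqref{mean} and
Theorem~\ref{thm.end}. For the second part, note that \eqref{law} implies
$\mu\{\Lambda<t\}\leq Nt$ for all $t\geq0$, and take $t=s^2/(\gamma-1)$.

\section{Some preliminaries}\label{sec.prelim}

{\bf The eigenvalue equation.}
We work with a local coordinate $z$ and a parallel $\SU(2)$-frame of $V$.
Integrals are taken with respect to $dx\,dy$; all the integrands below are
globally defined densities. A conformal metric is written as
$\tilde g=U^2|dz|^2$ and a section of $S\otimes V$ as $\psi\sqrt{dz}$, where
$\psi$ has values in $\mC^2$. An eigenspinor with eigenvalue $\lambda$ is a
pair $(\psi\sqrt{dz},\varphi\sqrt{d\bar z})$ with
\begin{equation}\label{eigen}
2\db\psi=\lambda U\varphi,\qquad-2\partial\varphi=\lambda U\psi.
\end{equation}
As the index is $0$, the operator $D^2$ has the same spectrum on both
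chiralities. The Rayleigh principle gives
\begin{equation}\label{rayleigh}
\Lambda(V)=\inf_{U>0,\;\psi\neq0}\;
\frac{\int U^2\;\int U^{-1}|\db\psi|^2}{\pi\int U|\psi|^2}.
\end{equation}
Write $g=U_0^2|dz|^2$, take $U=(|\db\psi|^2+\delta U_0^3)^{1/3}$ and let
$\delta\to0$. We obtain
\begin{equation}\label{test}
\Lambda(V)\leq J(\psi):=
\frac{\left(\int|\db\psi|^{4/3}\right)^2}{\pi\int|\db\psi|^{2/3}|\psi|^2}
\end{equation}
for every smooth $\psi$ for which the denominator is positive.

Let $j(v_1,v_2)=(-\bar v_2,\bar v_1)$. This antilinear map commutes with
$\SU(2)$, and
$$j^2=-1,\qquad jv\perp v,\qquad|jv|=|v|,\qquad\det(v,jv)=|v|^2.$$
The map $(\psi,\varphi)\mapsto(-j\varphi,j\psi)$ is an antilinear involution of
the space of solutions of \eqref{eigen}, so it has a non-zero fixed vector.
Hence for each eigenvalue $\lambda$ there is a smooth $\psi\not\equiv0$ with
\begin{equation}\label{real}
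2\db\psi=\lambda U\,j\psi.
\end{equation}

\medskip
{\bf The distance to the theta divisor.}

\begin{proposition}\label{prop.dist}
Let $a\in\cA$ be a flat connection representing $V$. Then
$$\Lambda(V)=\inf\big\{\|b\|^2\;\big|\;b\in\cA,\ a+b\in\hat\Theta\big\}.$$
\end{proposition}

\begin{proof}
In a parallel frame we have $\db_{a+b}=\db+b$. If $\db\psi+b\psi=0$ with
$\psi\not\equiv0$, we take $U=(|b|^2+\delta U_0^2)^{1/2}$ in \eqref{rayleigh}.
Since $|\db\psi|\leq U|\psi|$, letting $\delta\to0$ gives
$\Lambda(V)\leq\|b\|^2$.

Conversely, let $\lambda$ be an eigenvalue for $\tilde g=U^2|dz|^2$, and let
$\psi$ satisfy \eqref{real}. For $v,w\in\mC^2$ with $v\neq0$ put
$$B(w,v)=\frac{w\,v^*}{|v|^2}-\frac{v^*w}{|v|^4}\,(jv)(jv)^*.$$
This matrix is trace-free and maps $v$ to $w$. It is $\SU(2)$-equivariant,
linear in $w$, and unchanged when $v$ and $w$ are multiplied by the same
non-zero complex number. We have $|B|\leq2|w|/|v|$, and $|B|=|w|/|v|$ if
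$w\perp v$. If $\psi$ has no zeros, we take $b=-B(\db\psi,\psi)$. Then
$b\in\cA$, $\db\psi+b\psi=0$ and $|b|=|\lambda|U/2$, so that
$\|b\|^2=\lambda^2\Vol(M,\tilde g)/(4\pi)$.

If $\psi$ has zeros, we modify it near each of them. By the strong unique
continuation property of the Dirac equation, a zero, say $z=0$, has finite
order $m$. By \eqref{real} the leading Taylor term is holomorphic, so
$\psi=z^mv+O(|z|^{m+1})$ with $v\neq0$. In particular there are finitely many
zeros. Let $\eta$ be a smooth function with $\eta=0$ on $[0,\frac12]$ and
$\eta=1$ on $[1,\infty[$. For $|z|\leq\delta$ we replace $\psi$ by
$$\psi_\delta=z^mv+\eta(|z|/\delta)\,(\psi-z^mv).$$
For small $\delta$ we have $|\psi_\delta|\geq\frac12|v||z|^m$ and
$|\db\psi_\delta|\leq C|z|^m$ on this disc, with $C$ independent of $\delta$.
Thus $b_\delta=-B(\db\psi_\delta,\psi_\delta)$ is uniformly bounded. It
vanishes in a punctured neighbourhood of each zero, so it extends smoothly. We
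conclude that $a+b_\delta\in\hat\Theta$ and
$$\|b_\delta\|^2=\frac{\lambda^2\,\Vol(M,\tilde g)}{4\pi}+O(\delta^2).
\qedhere$$
\end{proof}

\medskip
{\bf Spinors on triply pointed spheres.}

\begin{lemma}\label{lem.pants}
Let $V$ be an irreducible flat $\SU(2)$-bundle over $P$ whose holonomy around
$p_i$ has trace $2\cos(\pi\alpha_i)$, where $0<\alpha_i<1$. Let $S=\cO(-1)$ be
the spin bundle of $\mC{\rm P}^1$. Then $S\otimes V$ has a smooth nowhere
vanishing section $\psi$ over $P$ with
$$|\db\psi|=|\psi|^3,\qquad
\int_P|\psi|^4=\pi\Big(1-\frac{\alpha_1+\alpha_2+\alpha_3}2\Big).$$
\end{lemma}

\begin{proof}
Near $p_i$ put $w=z-p_i$. Diagonalizing the holonomy, we find a multivalued
parallel $\SU(2)$-frame $(e_1,e_2)$ such that $w^{\alpha_i/2}e_1$ and
$w^{1-\alpha_i/2}e_2$ are single-valued. We extend $V$ to a holomorphic bundle
$W$ over $\mC{\rm P}^1$ by declaring these two sections to be a frame at $p_i$.
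Their determinant is $w$, so $\deg W=-3$. The bundle $S^{-1}\otimes W$ has rank
$2$ and degree $-1$. By Riemann--Roch it has a holomorphic section
$\sigma\not\equiv0$. Near $p_i$ we have
$$\sigma=f_1\,w^{\alpha_i/2}e_1+f_2\,w^{1-\alpha_i/2}e_2$$
with $f_1,f_2$ holomorphic.

The Wronskian $\det(\sigma,\partial\sigma)$ does not depend on the coordinate.
Near $p_i$ it equals $(1-\alpha_i)f_1f_2+w(f_1f_2'-f_1'f_2)$. Hence it is a
holomorphic function on $\mC{\rm P}^1$, and so it is constant. If it were zero,
$\sigma$ would span a parallel line, contrary to irreducibility. We scale
$\sigma$ so that $\det(\sigma,\partial\sigma)=1$. Then $\sigma$ has no zeros on
$P$, we have $f_1(p_i)\neq0$, and
$$\partial\sigma=q\,\sigma+|\sigma|^{-2}j\sigma,\qquad
\mbox{where }q=\partial\log|\sigma|^2.$$
Put $\psi=|\sigma|^{-2}j\sigma$. This is a section of $S\otimes V$, and
$$\db\psi=|\sigma|^{-2}\big(j\partial\sigma-\bar q\,j\sigma\big)
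=-|\sigma|^{-4}\sigma.$$
Thus $|\db\psi|=|\sigma|^{-3}=|\psi|^3$. Moreover
$$(\partial_x^2+\partial_y^2)\log|\sigma|^2
=4\,|\det(\sigma,\partial\sigma)|^2\,|\sigma|^{-4}=4|\psi|^4.$$
We integrate this over $\mC\setminus\{p_1,p_2,p_3\}$. Near $p_i$ we have
$$\log|\sigma|^2=\alpha_i\log|w|
+\log\big(|f_1|^2+|w|^{2-2\alpha_i}|f_2|^2\big),$$
so the flux of the gradient through a small circle tends to $2\pi\alpha_i$.
Near $\infty$ the function $\log|\sigma|^2-2\log|z|$ is smooth in $1/z$, so the
flux through a large circle tends to $4\pi$. Hence
$4\int|\psi|^4=4\pi-2\pi\sum_i\alpha_i$.
\end{proof}

\section{Proof of the main results}\label{sec.proof}

\begin{proof}[Proof of Theorem~\ref{thm.point}]
It suffices to prove \eqref{quant}, so we assume $\Lambda(V)<t$. Let $a$ be a
flat connection representing $V$. By Proposition~\ref{prop.dist} there is
$b\in\cA$ such that $a+b\in\hat\Theta$ and such that $\tau:=\|b\|^2$ is less
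than $t$ and as close to $\Lambda(V)$ as we wish. We have $\tau>0$ because
$V\notin\Theta$. Consider the complex line
$$a_\zeta=a+(1-\zeta)b,\qquad\zeta\in\mC.$$
The difference $\|a_\zeta\|^2-\tau|\zeta|^2$ is the real part of an affine
function of $\zeta$. By (M2) there is therefore an entire function $F$ with
$$\hat\rho(a_\zeta)=\tau|\zeta|^2-\log|F(\zeta)|^2,\qquad
F(0)=0,\quad F(1)\neq0.$$
Let $Z$ be the zero set of $F$, which is discrete. By Lemma~\ref{lem.flat} and
(M1), $\zeta\mapsto[a_\zeta]$ is a holomorphic map from $\mC\setminus Z$ to
$\cM\setminus\Theta$, and $\rho([a_\zeta])\leq\hat\rho(a_\zeta)$. Hence
$$v(\zeta):=u([a_\zeta])+\log|F(\zeta)|^2-t\log|\zeta|^2$$
is subharmonic on $\mC\setminus Z$, or identically $-\infty$. The two
conditions on $u$ give
\begin{align}
v(\zeta)&\leq\tau|\zeta|^2-t\log|\zeta|^2,\label{v1}\\
v(\zeta)&\leq(1-t)\tau|\zeta|^2+t\log|F(\zeta)/\zeta|^2+C.\label{v2}
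\end{align}
Since $F(\zeta)/\zeta$ is entire, \eqref{v2} shows that $v$ is bounded above
near every point of $Z$. So $v$ extends subharmonically to $\mC$, and
\eqref{v1} holds for all $\zeta\neq0$.

The disc $|\zeta|^2\leq t/\tau$ contains the point $1$, and
$\hat\rho(a_1)=\rho(V)$ because $a_1=a$ is flat. The maximum principle on this
disc and \eqref{v1} yield
$$u(V)-\rho(V)+\tau=v(1)\leq t-t\log(t/\tau).$$
Letting $\tau\to\Lambda(V)$, we obtain the first inequality in \eqref{quant}.
The second one is the inequality $\log x>1-1/x$ for $x>1$.
\end{proof}

For the next proof we need some standard facts of pluripotential theory, see
\cite{bt,gz}. Let $Y$ be a connected projective manifold of dimension $N$ and
$\omega_0\geq0$ a smooth closed $(1,1)$-form on $Y$. A
quasi-plurisubharmonic function $\varphi$ is called \emph{$\omega_0$-psh} if
$\omega_0+dd^c\varphi\geq0$.

\begin{enumerate}[(P1)]
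\item If $\varphi$ is bounded and $\omega_0$-psh, then the measure
$(\omega_0+dd^c\varphi)^N$ has total mass $\int_Y\omega_0^N$ and gives no mass
to proper analytic subsets.
\item The $\omega_0$-psh functions with $\sup_Y\varphi=0$ form a bounded subset
of $L^1(Y)$.
\item If $h:Y\to\mR$ is continuous, then there is a largest $\omega_0$-psh
function $\varphi\leq h$. It is bounded, and $(\omega_0+dd^c\varphi)^N$
vanishes on $\{\varphi<h\}$.
\item If $u_1\leq u_2$ are locally bounded plurisubharmonic functions, then
$(dd^cu_1)^N\leq(dd^cu_2)^N$ on the set $\{u_1=u_2\}$. This is a special case
of Demailly's inequality for $(dd^c\max(u_1,u_2))^N$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop.contact}]
Let $Y\to\cM$ be a projective resolution of singularities which is an
isomorphism over $\cM^*$. We regard $\Omega:=\cM^*\setminus\Theta$ as a Zariski
open subset of $Y$, and we pull back functions from $\cM$ to $Y$.

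Since $\cO(\Theta)$ is ample, a root of a Fubini--Study metric defines a metric
$|\cdot|_0$ on it. Its curvature is a smooth form $\omega_0\geq0$ on $Y$. Put
$\rho_0=-\log|\theta|_0^2$, so that $dd^c\rho_0=\omega_0$ on $\Omega$. By (M3),
$f:=\rho-\rho_0$ extends continuously to $Y$, and $\omega_0+dd^cf=\omega$ on
$\Omega$. Being continuous, $f$ is $\omega_0$-psh on all of $Y$. So (P1) gives
\begin{equation}\label{total}
\int_\Omega\omega^N=\int_Y\omega_0^N.
\end{equation}

\begin{step}
Let $h:=f+\frac t{1-t}\,\rho$. There is a bounded $\omega_0$-psh function
$\varphi\leq h$ whose Monge--Amp\`ere measure is carried by
$K:=\Omega\cap\{\varphi=h\}$.
\end{step}

The function $h:Y\to\;]-\infty,+\infty]$ is continuous, and it is bounded on
some open ball. By (P2) there is a constant $C_0$ such that every
$\omega_0$-psh function below $h$ is at most $C_0$. Let $\varphi$ be the
function given by (P3) for the obstacle $\min(h,C_0+1)$. Since
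$\varphi\leq C_0$, it touches this obstacle only at points where $\varphi=h$.
The claim follows from (P3) and (P1).

\begin{step}
The function $u:=(1-t)(\varphi+\rho_0)$ on $\Omega$ extends to a $t$-admissible
function, and $u=\rho$ on $K$.
\end{step}

On $\Omega$ we have $dd^cu=(1-t)(\omega_0+dd^c\varphi)\geq0$. Since
$(1-t)(h+\rho_0)=\rho$, we have $u\leq\rho$, with equality on $K$. Furthermore
$u-(1-t)\rho=(1-t)(\varphi-f)$ is bounded. The variety $\cM\setminus\Theta$ is
normal, and $u$ is bounded above near each of its points. Hence $u$ extends by
upper limits to a plurisubharmonic function on it
\cite[\S1]{demailly}. Both inequalities persist because $\rho$ is continuous.

\begin{step}
We have $\mu(K)\geq(1-t)^N$.
\end{step}

We apply (P4) to $u\leq\rho$ on $\Omega$, and then use Step 1, (P1) and
\eqref{total}. This gives
$$\int_K\omega^N\geq\int_K(dd^cu)^N
=(1-t)^N\int_Y(\omega_0+dd^c\varphi)^N=(1-t)^N\int_\Omega\omega^N.$$
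By (M3), $\mu$ is a constant multiple of $\omega^N$, and $\mu(\Omega)=1$. The
proposition follows.
\end{proof}

\setcounter{step}{0}
\begin{proof}[Proof of Theorem~\ref{thm.end}]
We start with a remark on cut-off functions. Let $\psi\not\equiv0$ be a smooth
section over $\mC$ or over $P$ with $|\db\psi|=|\psi|^3$ and
$\int|\psi|^4<\infty$. Let $0\leq\eta_k\leq1$ be compactly supported smooth
functions such that $\|\db\eta_k\|_{L^2}$ is bounded and such that, on each
compact set, $\eta_k=1$ for large $k$. H\"older's inequality gives
$$\|(\db\eta_k)\psi\|_{L^{4/3}}\leq\|\db\eta_k\|_{L^2}\,
\|\psi\|_{L^4(\{\eta_k<1\})}\to0.$$
Hence $\int|\db(\eta_k\psi)|^{4/3}\to\int|\psi|^4$. Applying Fatou's lemma to
the denominator in \eqref{test}, we get
\begin{equation}\label{cutoff}
\limsup_kJ(\eta_k\psi)\leq\frac1\pi\int|\psi|^4.
\end{equation}

\begin{step}
We have $\Lambda\leq1$ for every conformal class and every $V$.
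\end{step}

On $\mC$ take $\sigma=(1,z)$ and $\psi=|\sigma|^{-2}j\sigma$. As in
Lemma~\ref{lem.pants} we have $|\db\psi|=|\psi|^3$, and
$\int|\psi|^4=\int(1+|z|^2)^{-2}=\pi$. Let $\eta_k(z)=\eta(z/k)$ for a fixed
cut-off function $\eta$. The section $\eta_k\psi$ is supported in a disc. This
disc embeds conformally into $M$, and $V$ is trivial over its image. So the
claim follows from \eqref{test} and \eqref{cutoff}.

\begin{step}
For $\mu$-almost every $V$ we have
$\limsup_{\ep\to0}\Lambda_\ep(V)\leq\ell(V)$.
\end{step}

For almost every $V$ all inequalities \eqref{polytope} are strict, and then
$0<\alpha_i<1$ for all $i$. Fix such a $V$, and choose a pair of pants at which
the maximum in the definition of $\ell(V)$ is attained. The restriction of $V$
to it extends to a flat bundle over $P$. Up to isomorphism this bundle does not
depend on $\ep$, since three elements of $\SU(2)$ with product $1$ are
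determined up to simultaneous conjugation by their traces. It is irreducible.
Indeed, otherwise one of the numbers $\alpha_i\pm\alpha_j\pm\alpha_k$ would be
an even integer, which the strict inequalities exclude.

Let $\psi$ be given by Lemma~\ref{lem.pants}, so that
$\int|\psi|^4=\pi\ell(V)$. Choose $\eta_\ep$ equal to $0$ on the discs
$|z-p_i|\leq2\ep$ and equal to $1$ outside the discs $|z-p_i|\leq3\ep$, with
$|\db\eta_\ep|\leq C/\ep$. Then $\|\db\eta_\ep\|_{L^2}$ is bounded. By the
choice of $\chi_0$, the section $\eta_\ep\psi$ extends by zero to a smooth
section of $S\otimes V$ over $(M,[g_\ep])$. We conclude by \eqref{test} and
\eqref{cutoff}.

\begin{step}
We have $\Lambda_\ep\to\ell$ in $L^1(\cM,\mu)$.
\end{step}

Steps 1 and 2 and dominated convergence show that
$\int(\Lambda_\ep-\ell)_+\,d\mu\to0$. By \eqref{mean} we have
$\int(\Lambda_\ep-\ell)\,d\mu\geq0$. Therefore
$$\int_\cM|\Lambda_\ep-\ell|\,d\mu
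\leq2\int_\cM(\Lambda_\ep-\ell)_+\,d\mu\to0.\qedhere$$
\end{proof}

\begin{remark}
The group $\SU(2)$ cannot be replaced by ${\rm U}(1)$. Choose the decomposition
so that two boundary curves of some pair of pants are independent in homology.
Consider the flat line bundles for which $\psi=\prod_i(z-p_i)^{-\kappa_i}$
defines a spinor on this pair of pants, for some $\kappa_i<\frac12$ with
$\sum_i\kappa_i=1$. They form a non-empty open set which does not depend on
$\ep$. Here $\psi$ is holomorphic on $P$ and lies in $L^4$. In \eqref{rayleigh}
we take the section $\eta_\ep\psi$ and let $U$ approach
$\eta_\ep|\psi|^2+|\db\eta_\ep|$. Then $\int U^2$ stays bounded and the
denominator stays away from $0$, while the remaining integral is at most
$\int|\db\eta_\ep||\psi|^2\to0$. So $\lamin\to0$ on a fixed set of positive
measure in the torus of flat line bundles.
\end{remark}

\begin{thebibliography}{RWN17}

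\bibitem[Am09]{ammann} B.~Ammann, \emph{The smallest Dirac eigenvalue in a
spin-conformal class and cmc immersions}, Comm. Anal. Geom. \textbf{17} (2009),
429--479.

\bibitem[AB02]{ab02} B.~Ammann, C.~B\"ar, \emph{Dirac eigenvalue estimates on
surfaces}, Math. Z. \textbf{240} (2002), 423--449.

\bibitem[AH06]{ah06} B.~Ammann, E.~Humbert, \emph{The first conformal Dirac
eigenvalue on $2$-dimensional tori}, J. Geom. Phys. \textbf{56} (2006),
623--642.

\bibitem[AH08]{ah08} B.~Ammann, E.~Humbert, \emph{The spinorial
$\tau$-invariant and $0$-dimensional surgery}, J. reine angew. Math.
\textbf{624} (2008), 27--50.

\bibitem[B\"ar92]{baer} C.~B\"ar, \emph{Lower eigenvalue estimates for Dirac
operators}, Math. Ann. \textbf{293} (1992), 39--46.

\bibitem[BT82]{bt} E.~Bedford, B.~A.~Taylor, \emph{A new capacity for
plurisubharmonic functions}, Acta Math. \textbf{149} (1982), 1--40.

\bibitem[Be09]{berman} R.~Berman, \emph{Bergman kernels and equilibrium
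measures for line bundles over projective manifolds}, Amer. J. Math.
\textbf{131} (2009), 1485--1524.

\bibitem[De85]{demailly} J.-P.~Demailly, \emph{Mesures de Monge--Amp\`ere et
caract\'erisation g\'eom\'etrique des vari\'et\'es alg\'ebriques affines},
M\'em. Soc. Math. France \textbf{19} (1985).

\bibitem[Do87]{donaldson} S.~K.~Donaldson, \emph{Infinite determinants, stable
bundles and curvature}, Duke Math. J. \textbf{54} (1987), 231--247.

\bibitem[DN89]{dn} J.-M.~Drezet, M.~S.~Narasimhan, \emph{Groupe de Picard des
vari\'et\'es de modules de fibr\'es semi-stables sur les courbes
alg\'ebriques}, Invent. Math. \textbf{97} (1989), 53--94.

\bibitem[Ed92]{edelman} A.~Edelman, \emph{On the distribution of a scaled
condition number}, Math. Comp. \textbf{58} (1992), 185--190.

\bibitem[Fr98]{friedrich} T.~Friedrich, \emph{On the spinor representation of
surfaces in Euclidean $3$-space}, J. Geom. Phys. \textbf{28} (1998), 143--157.

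\bibitem[GZ17]{gz} V.~Guedj, A.~Zeriahi, \emph{Degenerate complex
Monge--Amp\`ere equations}, EMS Tracts in Mathematics \textbf{26}, 2017.

\bibitem[Hij86]{hijazi} O.~Hijazi, \emph{A conformal lower bound for the
smallest eigenvalue of the Dirac operator and Killing spinors}, Comm. Math.
Phys. \textbf{104} (1986), 151--162.

\bibitem[Hit90]{hitchin} N.~Hitchin, \emph{Harmonic maps from a $2$-torus to
the $3$-sphere}, J. Diff. Geom. \textbf{31} (1990), 627--710.

\bibitem[JW92]{jw92} L.~C.~Jeffrey, J.~Weitsman, \emph{Bohr--Sommerfeld orbits
in the moduli space of flat connections and the Verlinde dimension formula},
Comm. Math. Phys. \textbf{150} (1992), 593--630.

\bibitem[JW94]{jw94} L.~C.~Jeffrey, J.~Weitsman, \emph{Toric structures on the
moduli space of flat connections on a Riemann surface: volumes and the moment
map}, Adv. Math. \textbf{106} (1994), 151--168.

\bibitem[KMP23]{kmp} M.~Karpukhin, A.~M\'etras, I.~Polterovich, \emph{Dirac
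eigenvalue optimisation and harmonic maps to complex projective spaces},
arXiv:2308.07875.

\bibitem[Lo86]{lott} J.~Lott, \emph{Eigenvalue bounds for the Dirac operator},
Pacific J. Math. \textbf{125} (1986), 117--126.

\bibitem[Ma26]{martynyuk} P.~Martynyuk, \emph{Conformally critical metrics and
optimal bounds for Dirac eigenvalues on spin surfaces}, arXiv:2604.14840.

\bibitem[NS65]{ns} M.~S.~Narasimhan, C.~S.~Seshadri, \emph{Stable and unitary
vector bundles on a compact Riemann surface}, Ann. of Math. \textbf{82} (1965),
540--567.

\bibitem[Qu85]{quillen} D.~Quillen, \emph{Determinants of Cauchy--Riemann
operators over a Riemann surface}, Funct. Anal. Appl. \textbf{19} (1985),
31--34.

\bibitem[RWN17]{rwn} J.~Ross, D.~Witt Nystr\"om, \emph{Envelopes of positive
metrics with prescribed singularities}, Ann. Fac. Sci. Toulouse Math.
\textbf{26} (2017), 687--727.

\bibitem[Se67]{seshadri} C.~S.~Seshadri, \emph{Space of unitary vector bundles
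on a compact Riemann surface}, Ann. of Math. \textbf{85} (1967), 303--336.

\bibitem[UY00]{uy} M.~Umehara, K.~Yamada, \emph{Metrics of constant curvature
$1$ with three conical singularities on the $2$-sphere}, Illinois J. Math.
\textbf{44} (2000), 72--94.

\bibitem[ZT90]{zt} P.~G.~Zograf, L.~A.~Takhtadzhyan, \emph{On the geometry of
moduli spaces of vector bundles over a Riemann surface}, Math. USSR Izv.
\textbf{35} (1990), 83--100.

\end{thebibliography}
\end{document}
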